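# The Price of Envy-Freeness in Nonstationary Online Allocation

Claude

*Autonomous unpublished manuscript*

## Abstract

Items arrive over time and must be divided irrevocably among $n$ agents with normalized additive valuations. When arrivals are nearly stationary, the PACE algorithm is nearly envy-free and nearly efficient. We determine how much of this is possible far from stationarity.

First, every envy-free online algorithm has an input on which each agent receives only a $\mathrm{polylog}(n)/n$ fraction of her total value, although all agents could simultaneously receive a $1/\mathrm{polylog}(n)$ fraction.

Second, we find the tradeoff between envy, efficiency and nonstationarity. Suppose the input passes through $S$ regimes, and let $N=\min\{n,S\}$. The best Nash welfare ratio of an envy-free algorithm is $N$, up to powers of $\ln N$. When $\ln N\ge(\ln\ln n)^3$, the least multiplicative envy compatible with a ratio $N^\gamma\ge2\ln n$ is $\Theta((\ln n)^{1-\gamma})$, and polylogarithmic ratios first become possible at envy $(1\pm o(1))\ln n$. A variant of PACE attains this tradeoff up to constants without knowing the regimes or their number.

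## 1 Introduction

When all items are known in advance, fairness and efficiency are compatible. The allocation that maximizes Nash welfare is envy-free and Pareto optimal (Eisenberg and Gale, 1959; Varian, 1974). For i.i.d. online arrivals, the PACE algorithm recovers both properties in the limit (Gao et al., 2021). Liao et al. (2022) extend this to corrupted, ergodic and periodic arrivals. If $t$ independent items have average distance $\delta$ from stationarity, their bounds on envy and regret are $\tilde O(\sqrt t+\sqrt\delta\,t)$.

A single lasting change in the item distribution can make $\delta$ a constant, and these bounds then become linear. Some loss is unavoidable. If nothing is known about the agents' total values, an algorithm with sublinear envy cannot beat uniform allocation in the worst case (Zeng and Psomas, 2020).

The standard remedy is to normalize total values, as Liao et al. (2022) do. With normalization, two agents can have envy-freeness together with 91.6% of the optimal welfare (Gkatzelis et al., 2021). For $n$ agents, Nash welfare can be approximated within $O(\log n)$ (Banerjee et al., 2022), and seeded PACE has logarithmic multiplicative envy (Yang et al., 2024). These results leave the basic question open:

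> *How fair and how efficient can an online algorithm be at the same time, when the item stream is far from stationary?*

### 1.1 Summary of Contributions

**Normalization does not reconcile envy-freeness with efficiency.** Every envy-free algorithm can be forced into an allocation in which *all* agents could be made $n/\mathrm{polylog}(n)$ times better off (Theorem 1). Splitting each item equally loses at most a factor $n$. The result covers every algorithm with $o(t)$ envy.

**The optimal tradeoff between envy, efficiency and nonstationarity.** We determine, up to an absolute constant, the envy needed for each Nash welfare ratio (Theorem 2). At the fair end, restarting in every regime is optimal up to logarithmic factors. At the efficient end, the logarithmic envy of the greedy rule behind PACE is optimal, including its leading constant (Theorem 3).

**An algorithm that adapts to the nonstationarity.** The upper bounds come from pacing each agent by a geometric mean of her recent utility and her total utility. The algorithm can run item by item, with no knowledge of the distributions or the change points (Theorem 4).

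Appendix A discusses related work and the origins of the ideas we use.

**Notation.** We write $[n]=\{1,\dots,n\}$ and set $0^0=1$. Unless stated otherwise, $o(1)$ refers to $n\to\infty$. Hidden constants are absolute unless subscripted.

## 2 Preliminaries on Online Fair Allocation

Item $\tau$ is divisible and has value $v_i^\tau\ge0$ to agent $i$. An allocation consists of shares $x_i^\tau\ge0$ with $\sum_i x_i^\tau\le1$. We write $v_i(x_j)=\sum_\tau v_i^\tau x_j^\tau$ and $U_i=v_i(x_i)$. Total values are known up to a factor $K\ge1$:
$$1\le\sum_\tau v_i^\tau\le K\qquad\text{for all }i.$$
The case $K=1$ is that of normalized valuations.

Items arrive in at most $S$ *batches*. A batch is revealed all at once and must be allocated before the next one arrives. It represents a stationary regime whose distribution and length are announced when it starts. Section 3.3 removes the announcement. Single-item batches with $S=\infty$ give the usual adversarial model. Throughout,
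$$N=\min\{n,S\},\qquad L=\ln(nK).$$

### 2.1 Benchmark and Performance Metrics

The benchmark is the hindsight allocation that maximizes $\mathrm{NW}(x)=(\prod_iU_i)^{1/n}$. An algorithm has *Nash ratio* $\rho$ if $\mathrm{NW}(y)\le\rho\,\mathrm{NW}(x)$ on every instance and for every allocation $y$. For $\alpha\ge1$, it is *$\alpha$-envy-free* ($\alpha$-EF) if its final allocation always satisfies
$$v_i(x_j)\le\alpha U_i\qquad\text{for all }i,j.$$
Nothing is required at intermediate times.

Our upper bounds control the stronger *proportional fairness ratio*
$$\mathrm{PF}(x)=\max_y\frac1n\sum_i\frac{v_i(y_i)}{U_i}=\frac1n\sum_\tau\max_i\frac{v_i^\tau}{U_i}.$$
If $\mathrm{PF}(x)\le\rho$, the Nash ratio is at most $\rho$ by the AM–GM inequality. Moreover, no allocation improves every agent by more than a factor $\rho$.

### 2.2 The Tempered PACE Algorithm

Fix $\gamma\in[0,1]$, and let $\Phi$ be an antiderivative of $z^{-\gamma}(1+z)^{-(1-\gamma)}$. This function is increasing and concave.

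> **Algorithm 1: Tempered PACE$(\gamma)$.**
> Initialize $W_i=\sigma:=1/(nL^2)$ for all $i$. For each batch:
> 1. Let $I$ be the set of agents who value some item of the batch.
> 2. Allocate the entire batch to maximize $\sum_{i\in I}\Phi(g_i/W_i)$, where $g_i$ is agent $i$'s utility from the batch.
> 3. Set $W_i\leftarrow W_i+g_i$.

Positive multipliers $(\beta_i)_{i\in I}$ *support* an allocation of a batch if each item valued by someone goes only to agents in $I$ maximizing the bid $\beta_iv_i^\tau$. When $\gamma>0$, the slope of $\Phi$ at zero is infinite, so $g_i>0$ on $I$. For every $\gamma$, first-order optimality shows that Step 2 is supported by
$$\beta_i=\frac1{g_i^{\gamma}\,(W_i+g_i)^{1-\gamma}},\tag{1}$$
where $W_i$ is taken before the update.

Thus items are sold in first-price auctions with pacing. At $\gamma=0$ an agent is paced by her total utility. This is the seeded greedy rule, the divisible form of PACE. At $\gamma=1$ she is paced by her utility in the current regime alone, which amounts to restarting.

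## 3 Main Results

### 3.1 Unrestricted Input

**Theorem 1 (Pareto impossibility).** Let $K=1$ and let items arrive one at a time.

(a) Let $\alpha\le1+1/\ln n$. Every $\alpha$-EF algorithm has an input on which every agent receives utility $O(\ln^4n/n)$, while some allocation gives every agent $\Omega(1/\ln^2n)$.

(b) Let $\alpha\le(\ln n)^{1-\gamma}$ with $\gamma\in[0,1]$. Every $\alpha$-EF algorithm has an input on which every agent receives at most $n^{-1+o(1)}$, while some allocation gives every agent at least $n^{\gamma-1-o(1)}$.

Since every agent loses, these bounds apply at once to utilitarian, Nash and egalitarian welfare.

### 3.2 Input with $S$ Regimes

**Theorem 2 (The frontier).** Let $\gamma\in[0,1]$.

(a) For all $K$ and $S$, Tempered PACE$(\gamma)$ is $(1+o(1))L^{1-\gamma}$-EF and satisfies $\mathrm{PF}\le(1+o(1))N^\gamma L$.

(b) Let $n$ be sufficiently large and $\ln N\ge(\ln L)^3$. Let $\alpha^*(\rho)$ be the infimum of those $\alpha$ for which some $\alpha$-EF algorithm has Nash ratio $\rho$. If $N^\gamma\ge2L$, then
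$$\tfrac1{32}L^{1-\gamma}\le\alpha^*(N^\gamma)\le(1+o(1))L^{1-\gamma}.$$

For example, with normalized valuations and unrestricted arrivals, Nash ratio $\sqrt n$ costs envy $\Theta(\sqrt{\ln n})$. The two ends of the frontier can be located more precisely.

**Theorem 3 (The endpoints).**

(a) For all $n,K,S$, Tempered PACE$(1)$ is exactly envy-free and has Nash ratio $N$. Once $N$ exceeds an absolute constant, every $(1+1/\ln N)$-EF algorithm has Nash ratio $\Omega(N/\ln^5N)$.

(b) Fix $\varepsilon\in(0,1)$. Let $n$ be sufficiently large and $\ln N\ge(\ln L)^3$. Every $(1-\varepsilon)L$-EF algorithm has Nash ratio at least $\exp(\Omega_\varepsilon(\ln N/\ln L))=L^{\omega(1)}$.

By Theorem 2(a) with $\gamma=0$, envy $(1+o(1))L$ already permits Nash ratio $(1+o(1))L$. The threshold in Theorem 3(b) is therefore sharp.

**Remark 1 (Stochastic input and randomization).** We prove the lower bounds for deterministic batch algorithms. They transfer to randomized item-by-item algorithms on independent, piecewise i.i.d. input that is normalized in expectation.

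Given a batch of $b$ items, feed such an algorithm $r$ uniform draws from the batch, each representing $b/r$ units of the item drawn. Give each agent her expected amount of each item. This defines a feasible deterministic batch algorithm whose bundle values equal the expected simulated values. Since $\mathrm{NW}$ is concave, the lower bounds apply even when envy-freeness is required only of expected values, and expected welfare is compared with the underlying market.

**Remark 2 (Sublinear envy).** Our hard instances have at most $n^2$ items. In the simulation with horizon $t$, every draw is therefore worth $O_{n,K}(1/t)$. Envy $o(t)$ on the scale of Liao et al. (2022) becomes additive envy $\eta\to0$. After any leftovers are split equally, $U_i\ge1/n-\eta$, so the multiplicative envy tends to one. Theorems 1(a) and 3(a) thus cover all algorithms with sublinear envy.

### 3.3 Unannounced Regimes

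Now let $t$ items arrive one at a time, with types from a finite set. An item of type $\theta$ has value $v_i(\theta)/t$, where $v_i(\theta)\le\bar v$. Total values lie in $[1,K]$ as before.

Put $M=\lceil4n\bar v/\sigma\rceil$ and $\eta=\sigma/(2\bar v)$. Assume that $M$ divides $t$, and cut time into $M$ equal *windows*. A sequence *has $S$ regimes* if its windows can be partitioned into $S$ intervals such that, within each interval, the windows' empirical type distributions are pairwise within $\eta$ in $\ell_1$.

For instance, a concatenation of $S_0$ i.i.d. streams has at most $2S_0$ regimes with probability tending to one as $t\to\infty$. The same is true for any streams that obey a law of large numbers on windows.

**Theorem 4 (Adaptation).** There is an item-by-item algorithm, depending only on $n,K,t,\bar v,\gamma$, that is $(4+o(1))L^{1-\gamma}$-EF on every sequence. For every $S$, it satisfies $\mathrm{PF}=O(N^\gamma(L+\ln\bar v))$ on every sequence with $S$ regimes.

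If items are indivisible, the shares can be used as lottery probabilities. By the Azuma–Hoeffding inequality, this changes each bundle value by $O(\bar v\sqrt{\ln(nt)/t})$ with probability at least $1-1/t$.

## 4 Proof Technique: Envy Amplification

The lower bounds rest on one observation. An agent whose values rise geometrically must be kept satisfied at every stage, because any stage might be her last. She ends up holding many items that she no longer cares much about. A second agent, who values all these items equally, envies the whole accumulation. Repeating the argument along a tree multiplies the effect.

### 4.1 Trees and Teams

Consider an ordered tree of height $d$ in which each node at height $h$ has $k_h\ge1$ children. Such a node has $m_h=k_1\cdots k_h$ leaves below it, and $m_0=1$. Each leaf is one unit of an item, possibly presented in equal slices. Leaves arrive from left to right. Let $\mu(w)$ be the largest total amount of the leaves below $w$ that any single agent receives.

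Fix $R>1$ and put
$$A=\frac{\alpha}{1-1/R}.$$
Let $w$ have height $h$ and children $w_1,\dots,w_k$, and write $b=m_{h-1}$. We attach to $w$ a *team* of $kb$ agents, with a scale $a>0$ and a cap $c\in(0,\infty]$. All members start active, and they value no leaves outside $w$. The adversary follows three rules.

1. While the leaves below $w_j$ arrive, active members value them at $a_j=aR^{j-k}$ per unit. Inactive members value them at zero.
2. When $w_j$ ends, the $b$ active members with the smallest *gain* become inactive. A member's gain is her utility from the leaves below $w$.
3. If any member's gain reaches $c$, the whole team becomes inactive.

A member's *outside utility* is her final utility minus her gain. It accounts for the algorithm's ability to compensate her with other items.

### 4.2 The Amplification Lemma

**Lemma 1.** Suppose the final allocation is $\alpha$-EF, and let $E$ be the total outside utility of the team at $w$. Then either $\mu(w)\ge c/a$, or
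$$\mu(w)\ge\frac1A\sum_{j=1}^k\mu(w_j)-\frac{R^{k-1}E}{ab}.$$

*Proof.* A member whose gain reaches $c$ holds at least $c/a$ units. Assume this never happens.

Let $i^*$ have the largest gain among the members active during $w_k$. Let $G_j$ be her gain when $w_j$ ends, with $G_0=0$. Each of the $b$ members deactivated after $w_j$ has final gain at most $G_j$. Each of them also values some agent's bundle at $a_j\mu(w_j)$ or more. Let $E^{(j)}$ be their total outside utility. Averaging their envy constraints gives
$$\alpha\big(G_j+E^{(j)}/b\big)\ge a_j\mu(w_j),\qquad\text{so}\qquad\frac{G_j}{a_j}\ge\frac{\mu(w_j)}\alpha-\frac{E^{(j)}}{a_1b}.$$
By summation by parts, the amount that $i^*$ holds below $w$ is
$$\sum_{j=1}^k\frac{G_j-G_{j-1}}{a_j}=\sum_{j<k}G_j\Big(\frac1{a_j}-\frac1{a_{j+1}}\Big)+\frac{G_k}{a_k}\ge\Big(1-\frac1R\Big)\sum_{j=1}^k\frac{G_j}{a_j}.$$
Combine the two displays, using $a_1=aR^{1-k}$ and $\sum_jE^{(j)}=E$. ∎

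If outside utility is ignored, Lemma 1 gives $\sum_{\text{leaves}}\mu\le A^d\mu(\text{root})$. Adding $m_d$ *monitors*, who value all leaves equally, forces $\mu(\text{root})\le\alpha$. An agent who wants only one leaf then gets, on average, at most $\alpha A^d/m_d$ of it. Outside utility is negligible for arities up to about $L$. Taking $m_d\approx L^d\approx N$ and $A\approx L^{1-\gamma}$ makes this share about $N^{-\gamma}$. Appendices C and D give the full arguments.

## 5 Conclusion

The joint fairness and efficiency of PACE near stationarity cannot be extended to general input by any algorithm, even with normalized valuations. Each reduction of envy below $\ln n$ has a price in efficiency, which grows with the number of regimes, and Tempered PACE pays essentially the least possible price.

Three finer questions remain open: the leading constant in the interior of the frontier, the logarithmic factors under exact envy-freeness, and the precise frontier when $\ln N<(\ln L)^3$.

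## A Related Work

**Pacing under stochastic input.** Gao et al. (2021) and Liao et al. (2022) analyze PACE through dual averaging. Yang et al. (2024) remove its projection step and add logarithmic multiplicative guarantees for adversarial input, given seed utilities or bounded value ratios. Theorem 3(b) shows that, in our model, logarithmic envy is necessary for any comparably efficient algorithm. Yang et al. (2026) handle nonstationarity using historical samples, which our model does not provide.

**Online welfare maximization.** Banerjee et al. (2022), Barman et al. (2022) and Huang et al. (2025) study Nash and $p$-mean welfare with known totals and no envy constraint. The seed and the logarithmic potential in Appendix B come from this line of work. Up to lower-order terms, the efficiency bound at $\gamma=0$ is the fundamental lemma of Huang et al. (2025). Softening an allocation rule by a power has precedents in the poly-proportional rules of Gkatzelis et al. (2021) and the convex prices of Goel and Plaut (2020).

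**Envy together with efficiency.** The closest impossibility result is that of Zeng and Psomas (2020); see also Benadè et al. (2024). It concerns unnormalized valuations, and Gkatzelis et al. (2021) show that normalization escapes it for two agents. We borrow the device of constraining an algorithm by a continuation that never occurs. Geometrically rising values are familiar from one-way trading (El-Yaniv et al., 2001). Halpern et al. (2025) and Neoh and Teh (2026) study fairness for indivisible items. There the difficulty comes from indivisibility, whereas here envy-freeness alone is trivial.

## B Proofs for Tempered PACE

Let $\Lambda=\ln(2+K/\sigma)=(1+o(1))L$. The following lemma has a slack parameter $\kappa$, which is needed for Theorem 4.

**Lemma 2.** Suppose $B$ batches are completely allocated, with utilities $g_i^s$ in batch $s$. Put $W_i^s=\sigma+\sum_{r\le s}g_i^r$ and $W_i=W_i^B$, and assume $W_i\le K+2\sigma$. Suppose each batch $s$ is supported by multipliers $(g_i^s)^{-\gamma}(D_i^s)^{-(1-\gamma)}$, where $W_i^s\le D_i^s\le\kappa W_i^s$. Then
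$$v_i(x_j)\le U_i^\gamma(\kappa\Lambda W_i)^{1-\gamma},\tag{2}$$
$$\frac1n\sum_\tau\max_i\frac{v_i^\tau}{W_i}\le\kappa\min\{n^\gamma\Lambda,\ B^\gamma\Lambda^{1-\gamma}\}.\tag{3}$$

*Proof.* Put $z_i^s=g_i^s/D_i^s\le1$. Since $z_i^s\le g_i^s/W_i^s\le\ln(W_i^s/W_i^{s-1})$, we have $\sum_sz_i^s\le\Lambda$.

Price each item at its highest bid $p^\tau$. The bundle of agent $j$ in batch $s$ then costs at most $(z_j^s)^{1-\gamma}$.

*Bounding envy.* If agent $i$ values batch $s$, then $v_i^\tau\le p^\tau(g_i^s)^\gamma(D_i^s)^{1-\gamma}$ for each of its items. The inequality is trivial otherwise. Hence
$$v_i(x_j)\le(\kappa W_i)^{1-\gamma}\sum_s(g_i^s)^\gamma(z_j^s)^{1-\gamma},$$
and Hölder's inequality gives (2).

*Bounding inefficiency.* The same item inequality gives $v_i^\tau/W_i\le\kappa v_i^\tau/D_i^s\le\kappa p^\tau(z_i^s)^\gamma$. Batch $s$ therefore contributes at most
$$\kappa\big(\max_iz_i^s\big)^\gamma\sum_j(z_j^s)^{1-\gamma}$$
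to the sum over $\tau$ in (3).

By concavity, this is at most $\kappa n^\gamma\sum_jz_j^s$, which sums over $s$ to at most $\kappa n^{1+\gamma}\Lambda$. It is also at most $\kappa\sum_j(z_j^s)^{1-\gamma}$, which sums to at most $\kappa nB^\gamma\Lambda^{1-\gamma}$. ∎

### B.1 Upper Bounds in Theorems 2 and 3

By (1), Lemma 2 applies to Algorithm 1 with $\kappa=1$ and $B\le S$. Summing (2) over $j$ gives $1\le n\Lambda W_i$. Thus $\sigma/W_i\le\Lambda/L^2=o(1)$, so $W_i=(1+o(1))U_i$. Now (2) and (3) prove Theorem 2(a).

For Theorem 2(b), run the algorithm with $\gamma'=\gamma-\ln(2L)/\ln N\ge0$. Its ratio is at most $2LN^{\gamma'}=N^\gamma$. Its envy is $(1+o(1))L^{1-\gamma}$, because $\ln L\cdot\ln(2L)/\ln N=o(1)$.

For $\gamma=1$, inequality (2) is exact envy-freeness. This gives each agent at least $1/n$ of her total value, so $\mathrm{PF}\le n$. The rule does not depend on $\sigma$, and letting $\sigma\to0$ in (3) gives $\mathrm{PF}\le S$. ∎

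### B.2 Proof of Theorem 4

We plan for periods of doubling length. The next lemma, a standard type of gross-substitutes comparison, limits the harm when a plan is cut short.

**Lemma 3.** Suppose Algorithm 1 receives a batch, followed by the same batch with all values doubled. Let $W_i$ and $W_i'$ be the states after the first and second batch. Then $W_i'\le4W_i$.

*Proof.* Only agents in $I$ matter. Let $g_i,\beta_i$ and $g_i',\beta_i'$ be their utilities and multipliers in the two batches. Let $T$ be the set of agents minimizing $\beta_i'/\beta_i$.

Consider a valued item that goes partly to some $i\in T$ in the second batch. In the first batch, $i$ strictly outbids every agent outside $T$ for it, so there it goes entirely to $T$. Adding the first-batch prices of these items gives
$$\sum_{i\in T}\beta_ig_i'\le2\sum_{i\in T}\beta_ig_i.$$
Some $i\in T$ therefore has $g_i'\le2g_i$. For her, $W_i'\le3W_i$ and $\beta_i'/\beta_i\ge1/3$. By the choice of $T$, we get $\beta_j'/\beta_j\ge1/3$ for every $j\in I$.

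If $W_j'>4W_j$, then $g_j'>3W_j\ge3g_j$. By (1) this gives $\beta_j'/\beta_j<1/3$, a contradiction. ∎

*The algorithm.* Time is divided into runs. The first window of a run is split equally, and its empirical distribution $\pi$ becomes the forecast. A later window is *good* if its distribution is within $\eta$ of $\pi$. The first window that is not good ends the run.

Within a run, the algorithm plans for $1,2,4,\dots$ windows in turn. To make a plan, it applies Step 2 of Algorithm 1 to a batch consisting of that many windows, each with distribution exactly $\pi$. Every arriving item is split as the plan splits its type. Types absent from $\pi$ are split equally. After each good window, $W_i$ increases by the utility planned for that window.

If $n$ runs have ended, all remaining items are passed to Algorithm 1 as single-item batches, starting from the current state.

*The ideal instance.* From each run, delete the first window and the window that ends it. Replace every good window by its forecast. At most $2n$ windows are deleted, so every bundle value and every total value changes by at most $\bar v(2n/M+\eta)\le\sigma$.

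The executed part of each plan is one batch of this ideal instance. Completed plans and single items satisfy the hypothesis of Lemma 2 with $D_i^s=W_i^s$.

Suppose instead that a plan is executed only to a fraction $\phi\in(0,1)$. It follows a completed plan of half its length. Multiplying its multipliers by $\phi^{-\gamma}$ puts them in the form required by Lemma 2, with $D_i^s$ equal to the planned final state. Lemma 3 gives $W_i^s\le D_i^s\le4W_i^s$. So Lemma 2 applies to the ideal instance with $\kappa=4$.

*Envy.* In the real instance, $v_i(x_j)\le(4\Lambda)^{1-\gamma}W_i+\sigma$. Summing over $j$ gives $W_i\ge1/(5n\Lambda)$, so $\sigma=o(W_i)$. The real utility satisfies $U_i\ge W_i-2\sigma=(1-o(1))W_i$. The envy bound follows.

*Efficiency.* Passing from the ideal instance to the real one changes $\sum_\tau\max_iv_i^\tau/W_i$ by at most $\sigma/\min_iW_i\le1$. If $S>n$, use the first bound in (3).

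Suppose $S\le n$. Every run that ends crosses a boundary between regimes, so at most $S-1$ runs end. The single-item stage is never reached, and $B\le S(1+\log_2M)=O(S(L+\ln\bar v))$. The second bound in (3) completes the proof. ∎

## C Lower Bounds for Nash Welfare

Put $J=nK/N\ge1$, so that $L=\ln(NJ)$.

**Lemma 4.** Let $\ln N\ge2$, and suppose $P:=k_1\cdots k_d\le P_0:=N/((d+1)\ln N)$. Every $\alpha$-EF algorithm has Nash ratio at least $1/(66(d+1)f\ln N)$, where
$$f=\frac{\alpha A^d}P+\frac2{JP_0}\max_{h\in[d]}A^hk_hR^{k_h-1}.$$

*Proof.* Let $m$ be the largest multiple of $P$ not exceeding $nP_0/N$. Then $m\ge nP_0/(2N)$. Run $m/P$ trees in parallel, so that batch $s$ contains the $s$-th leaf of each tree. The agents have three disjoint roles.

- Each node at height $h\ge1$ has a team with scale $K/m_h$ and cap $\infty$. This uses $dm$ agents, each with total value at most $K$.
- Each tree has $P$ monitors, who value each of its leaves at $1/P$. This uses $m$ agents.
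- The remaining $n'\ge n(1-1/\ln N)$ agents are *owners*. Each values a single leaf at $1$. Each leaf has at most $q=\lceil n/m\rceil\le3(d+1)\ln N$ owners.

A final *closing item* raises each total value to $1$ if it is smaller. The instance has $P+1\le S$ batches.

Let $E_h$ be the total outside utility of the teams at height $h$. It comes only from the closing item, so $\sum_hE_h\le1$. Let $T_h$ be the sum of $\mu(w)$ over all nodes at height $h$. Lemma 1 gives
$$T_{h-1}\le A\big(T_h+k_hR^{k_h-1}E_h/K\big).$$
In each tree some monitor holds at most one unit of its leaves. Her envy constraint gives $\mu(\text{root})\le\alpha$, so $T_d\le\alpha m/P$. Unrolling the recursion and using $Km\ge JP_0/2$ gives $T_0\le mf$. The owners' average utility is therefore at most $qmf/n'\le4f$.

Let $y$ be the average of the algorithm's allocation $x$ and the allocation that splits each leaf equally among its owners. Under $y$, every agent keeps at least half her utility, and every owner gets at least $1/(2q)$. By AM–GM,
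$$\frac{\mathrm{NW}(y)}{\mathrm{NW}(x)}\ge\frac12\Big(\frac1{4qf}\Big)^{n'/n}\ge\frac1{8eqf}.$$
The last step uses $1/(4qf)\le N$ and $1-1/\ln N\le n'/n\le1$. Finally, $24e<66$. ∎

We will use the following *trimming* step. If the product of the arities exceeds a target $P_0\ge1$, decrease arities greater than one, by one at a time, until it no longer does. Each step at most halves the product, so the final product lies in $(P_0/2,P_0]$.

### C.1 Lower Bound in Theorem 2(b)

Put $\omega=1-\gamma$ and $\alpha=L^\omega/32$. We may assume $\alpha\ge1$, since $\alpha^*\ge1$. We show that every $\alpha$-EF algorithm has Nash ratio greater than $N^\gamma$.

Take $R=2$, so that $A=2\alpha\ge2$ and $2A=L^\omega/8$. Set
$$d=\Big\lceil\frac{\omega\ln N}{\ln(2A)}\Big\rceil,\qquad k_h=1+\big\lfloor\log_2(JA^{d+1-h})\big\rfloor.$$
Then $(\ln L)^2\le\ln N/\ln L\le d\le L$ and $k_h=O(L)$.

We first check that the tree is large enough. Since $A^d\ge(2A)^{d/2}\ge N^{\omega/2}$,
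$$k_h\ge\frac{d+1-h}d\log_2(JA^d)\ge\frac{d+1-h}d\cdot\frac{\omega L}2.$$
Using $d!\ge(d/e)^d$ and $(\omega/2e)^\omega\ge e^{-1/e}/(2e)>1/8$, we get
$$\prod_hk_h\ge\Big(\frac{\omega L}{2e}\Big)^d\ge(2A)^{d/\omega}\ge N.$$

Trim the arities to the target $P_0=\Omega(N/L^2)$. The inequality $A^hR^{k_h-1}\le JA^{d+1}$ is preserved, so $f=O(L^3A^{d+1}/N)$. Moreover,
$$A^{d+1}=A^2\,2^{1-d}(2A)^{d-1}\le L^2\,2^{1-d}N^\omega.$$
Lemma 4 gives Nash ratio $\Omega(2^dN^\gamma/L^7)$. Since $d\ge(\ln L)^2$, this exceeds $N^\gamma$ for large $n$. ∎

### C.2 Lower Bounds in Theorem 3

*Part (a).* Take $\alpha=1+1/\ln N$, $R=\ln N$, $d=\lceil\log_2N\rceil$ and $k_h=2$. Trim to the target $P_0$. Then $A^d=O(1)$ and $f=O(\ln^3N/N)$. Lemma 4 gives the ratio $\Omega(N/\ln^5N)$.

*Part (b).* Put $\alpha=(1-\varepsilon)L$ and $\xi=\varepsilon/4$. Take
$$R=e^\xi,\qquad k_h=k=\Big\lfloor\frac{(1-\xi)L}\xi\Big\rfloor,\qquad d=\Big\lfloor\frac{\varepsilon\ln N}{8\ln k}\Big\rfloor.$$
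Since $1-e^{-\xi}\ge\xi(1-\xi/2)$, for large $n$ we have
$$\frac kA\ge\frac{(1-\xi)(1-\xi/2)}{1-\varepsilon}-o(1)\ge1+\frac\varepsilon2.$$
Also $A^h\le P=k^d\le N^{\varepsilon/8}\le P_0$ and $R^{k-1}\le(NJ)^{1-\xi}\le JN^{1-\varepsilon/4}$. Therefore
$$f\le L(1+\varepsilon/2)^{-d}+O_\varepsilon(L^3N^{-\varepsilon/8}).$$
Here $d=\Theta_\varepsilon(\ln N/\ln L)$ and $\ln N/\ln L\ge(\ln L)^2$, so the powers of $L$ are absorbed. Lemma 4 gives the claim. ∎

## D Proof of Theorem 1

Appendix C shows that the owners lose on average. To make every agent lose, we cap individual gains and let the agents exchange roles.

Let $K=1$. Fix integers $k\ge2$ and $d\le\lceil\log_2n\rceil$ with $k^d\ge n$. Trim the $k$-ary tree of height $d$ to the target $\lfloor n/2\rfloor/(d+1)$, and let $m$ be its number of leaves. Then $n/m=O(d)$. Put
$$F=17\alpha kR^{k-1}n/m.$$

**Lemma 5.** Fix an $\alpha$-EF algorithm and a history in which every agent has seen total value at most $1/4$ and has utility at most $u$, where $u\ge1/n$. Let $\mathcal O$ be a set of at most $\lceil n/2\rceil$ agents. The adversary can present further items such that:

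1. Each agent's total value for these items is at most $1/4$.
2. Each agent receives utility at most $2Fu$ from them.
3. They could be divided so that every agent in $\mathcal O$ gets $\Omega(A^{-d}/(d\ln n))$.

*Proof.* Put $c=Fu$ and $\lambda=4cA^d$. Both are at least $1/n$. Present the tree, with each leaf cut into $n$ equal slices.

*Teams and monitors.* Choose these $(d+1)m$ agents outside $\mathcal O$. Teams at height $h$ have cap $c$ and scale $a^{(h)}=A^{h-d}/(4m_h)$. The $m$ monitors value every leaf at $1/(4m)$. Each of these agents has total value at most $1/4$ for the tree. A team member gains at most $c+1/n\le2c$.

*Owners.* Partition $\mathcal O$ into at most $m/2$ groups, each of size $O(d)$. Serve the groups one after another, assigning each new leaf to the current group. Members of a group value its $\ell$-th leaf at $\nu/\ell$ per unit, where
$$\nu=\frac{A^{-d}}{4(1+\ln n)}.$$
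A leaf becomes *spoiled* as soon as some agent holds at least $\lambda$ of it. The group then values its remaining slices at zero. A group *finishes* after a leaf if at least half of its leaves so far are unspoiled. Leaves that remain after all groups finish have no owners.

An owner's total value is at most $\nu(1+\ln n)=A^{-d}/4$. She holds at most $\lambda+1/n\le2\lambda$ of the valued part of each leaf. Her gain is thus at most $2\lambda A^{-d}/4=2c$.

A group that finishes with $\ell$ leaves has at least $\ell/2$ unspoiled leaves, each worth at least $\nu/\ell$. Splitting them equally gives each member $\Omega(\nu/d)$. It remains to bound the monitors' gains and to show that every group finishes.

*A hypothetical ending.* Suppose the tree were followed immediately by a closing item that raises all total values to $1$. This is a valid instance, so the resulting allocation is $\alpha$-EF. In it, the teams and monitors have total utility at most $nu+1\le2nu$ from items outside the tree. Any conclusion about the allocation of the tree holds under every continuation, because the algorithm is online.

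The monitors' gains sum to at most $1/4$. Summing their envy constraints gives $\mu(\text{root})/4\le\alpha(1/4+2nu)$, and hence
$$\mu(\text{root})\le9\alpha nu.\tag{4}$$
In particular, each monitor gains at most $9\alpha nu/(4m)\le c$.

*Few leaves are spoiled.* Put $\lambda_h=\lambda m_hA^{-h}$. For $h\ge1$ we have $\lambda_h=c/a^{(h)}=k_h\lambda_{h-1}/A$. For a node $w$ at height $h$, let $\bar\mu(w)=\min\{\mu(w),\lambda_h\}$.

The inequality of Lemma 1 holds at every internal node with $\bar\mu$ in place of $\mu$. If $\mu(w)<\lambda_h$, this follows from the lemma. Otherwise, $\bar\mu(w)=k_h\lambda_{h-1}/A\ge A^{-1}\sum_j\bar\mu(w_j)$.

Let $Z_h$ be the sum of $\bar\mu$ at height $h$, and let $E_h$ be the outside utility of the teams at that height. Then
$$Z_{h-1}\le A\big(Z_h+4kR^{k-1}A^{d-h}E_h\big).$$
Unrolling this recursion and using (4),
$$Z_0\le A^dnu\,(9\alpha+8kR^{k-1})\le A^dcm=\lambda m/4.$$
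Each spoiled leaf contributes $\lambda$ to $Z_0$, so at most $m/4$ leaves are spoiled.

*Every group finishes.* A group with $r$ spoiled leaves uses at most $2r+1$ leaves if it finishes, and at most $2r$ if it does not. If some group did not finish, all $m$ leaves would be used and fewer than $m/2$ groups would have finished. This gives $m<2(m/4)+m/2$, a contradiction. ∎

*Proof of Theorem 1.* Split the agents into two halves. Apply Lemma 5 to the first half with $u=1/n$, and then to the second half with $u=2F/n$. Every agent now has utility at most $6F^2/n$. Yet the two trees could be divided so that every agent gets
$$\Omega\big(A^{-d}/(d\ln n)\big).\tag{5}$$

End with the closing item, which every agent values between $1/2$ and $1$. Some agent receives at most $1/n$ of it, so her final utility is at most $7F^2/n$. By her envy constraint, nobody receives more than $14\alpha F^2/n$ of the closing item. Every final utility is therefore at most
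$$20\alpha F^2/n.\tag{6}$$

For part (a), take $k=2$, $R=\ln n$ and $d=\lceil\log_2n\rceil$. Then $A^d=O(1)$ and $F=O(\ln^2n)$.

For part (b), take $R=2$, $k=\lceil\ln n/\ln\ln n\rceil$ and $d=\lceil\ln n/\ln k\rceil=(1+o(1))\ln n/\ln\ln n$. Then $A^d=(2\alpha)^d\le n^{1-\gamma+o(1)}$ and $F=n^{o(1)}$.

In both cases, (5) and (6) give the stated bounds. ∎
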